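\documentclass[a4paper, 11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[a4paper]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Tr}{Trace}

\newcommand{\la}{\lambda}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ol}{\overline}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Certifying free pairs of matrices}
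\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tits proved that large powers of two bi-proximal matrices in general
position generate a non-abelian free group. Breuillard, Eick, Hofmann, Holt
and O'Brien recently determined an explicit exponent which suffices. We give
a short proof of their theorem, with a smaller exponent, using only
elementary linear algebra. The same approach yields their criteria based on
singular values and their criteria over non-archimedean local fields.
\end{abstract}

\maketitle

\section{Introduction}

Two elements of a group form a \emph{free pair} if they freely generate a
free subgroup of rank $2$. A central step in the proof of the Tits
alternative is that $x^n$ and $y^n$ form a free pair for all large $n$ if
$x$ and $y$ are bi-proximal matrices in general position
\cite[Proposition 3.12]{tits}. Breuillard, Eick, Hofmann, Holt \& O'Brien
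\cite[Theorem 3.5]{BEHHO} give an explicit bound $E(x,y)$ such that every
$n \geq E(x,y)$ suffices, and use it to construct free subgroups of matrix
groups in practice.

Their proof conjugates a triangular matrix so that its norm is close to its
spectral radius, and controls the result by the maximum modulus principle
and the Schwarz--Pick Lemma. Four inequalities for projective distances are
then combined into a contraction estimate, which descends from work of
Breuillard \cite{Bre08} and of Becker and Breuillard \cite{BB25}. Finally,
this estimate is used to build a ping-pong table with eight regions.

We give a proof which needs no conjugation, no complex analysis and no
triangle inequality in projective space. It quotes nothing beyond basic
linear algebra.

\medskip
\noindent
{\bf Bi-proximal matrices over the complex numbers.}
Our proof (Theorem \ref{main}) has two ingredients. Matrices which lie
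within $\delta^2/4$ of suitable $\delta$-separated matrices of rank one play
ping-pong (Lemma \ref{pingpong}). The powers of a matrix are bounded by a
one-line recurrence (Lemma \ref{powers}). One identity connects the two. The
bound that results is at most $E(x,y)$: the separation $\delta$ enters
through $\delta^2$ in place of $\delta^4$.

\medskip
\noindent
{\bf Other criteria for freeness.}
Four further criteria appear in \cite{BEHHO}. The conjugator criterion is a
special case of the theorem above. The singular value criterion is another
application of Lemma \ref{pingpong} (Theorem \ref{svd}). The two
non-archimedean criteria follow from an ultrametric form of that lemma
(Theorems \ref{ultra} and \ref{cartan}).

\medskip
\noindent
Several of the ideas we use are well known. The ping-pong argument follows
Tits \cite{tits}, and halving the separation to obtain its regions follows
Breuillard and Gelander \cite{BG03} and \cite{BEHHO}. Comparing a
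contracting matrix with one of rank one is standard in the study of matrix
products; see, for example, \cite{BQ}. Bounds for the powers of a matrix in
terms of its norm and spectral radius were studied by Pt\'ak and Young
\cite{PY, Young1, Young2}. We claim no novelty for the inequality of Lemma
\ref{powers}, which also follows from \cite[Lemma 3.7]{BEHHO}; our interest
is in its short proof.

In Section \ref{sec_prelim}, we fix notation and prove the ping-pong lemma.
In Section \ref{sec_biprox}, we prove the main theorem; the later sections
play no part in its proof. Sections \ref{sec_svd} and \ref{sec_ultra} treat
the other criteria. In Section \ref{sec_sharp}, we show that the threshold
$\delta^2/4$ is best possible. We do not consider the existence of
bi-proximal elements in a given group, or the algorithms which search for
them.

\section{Preliminaries and notation}
\label{sec_prelim}

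Throughout, $d \geq 2$, vectors are rows, and linear maps act on the right.
The eigenvalues of an invertible $d \times d$ matrix $a$ are numbered so
that $|\la_1(a)| \geq \cdots \geq |\la_d(a)|$, and
$\alpha_i(a) := |\la_i(a)|/|\la_{i+1}(a)|$. Given matrices $x$ and $y$, we
regard $\Gamma := \{x, x^{-1}, y, y^{-1}\}$ as a set of four formal letters.

\subsection{Norms and distance}
We give $\C^d$ its standard Hermitian norm, and use the operator norm for
linear maps and linear forms. For a non-zero vector $u$ and a subspace $V$,
set
\begin{equation}\label{dist}
\dist(u,V) := \inf_{v \in V} \|u-v\|/\|u\| \in [0,1].
\end{equation}
If $V$ is the kernel of a linear form $f$ of norm $1$, then
$\dist(u,V) = |f(u)|/\|u\|$. This agrees with the distance used in
\cite{BEHHO}.

\subsection{Ping-pong near rank one}

\begin{lemma}\label{pingpong}
Let $x,y \in \GL(d,\C)$ and $\delta>0$. Suppose that to each $a \in \Gamma$
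are attached a unit vector $u_a$, a linear form $f_a$ of norm $1$, and a
scalar $c_a$, such that:
\begin{enumerate}[\rm (i)]
\item $\|c_a\, va - f_a(v)u_a\| \leq (\delta^2/4)\|v\|$ for all
$v \in \C^d$;
\item $f_{a^{-1}}(u_a)=0$, and $|f_b(u_a)| \geq \delta$ for all
$b \in \Gamma \setminus\{a^{-1}\}$.
\end{enumerate}
Then $x$ and $y$ form a free pair.
\end{lemma}

\begin{proof}
Let $\Omega_a$ be the set of $1$-dimensional subspaces of $\C^d$ which
contain a vector within $\delta/2$ of $u_a$. Let $L \in \Omega_a$ and
$b \neq a^{-1}$. The orthogonal projection $v$ of $u_a$ onto $L$ satisfies
$\|v\| \leq 1$ and $\|v-u_a\| \leq \delta/2$, so $|f_b(v)| \geq \delta/2$ by
(ii). Dividing inequality (i) for $b$ by $|f_b(v)|$, we find that
$c_b\, vb/f_b(v)$ is within $\delta/2$ of $u_b$. Thus
\begin{equation}\label{step}
L \in \Omega_a \text{ and } b \neq a^{-1}
\quad\Longrightarrow\quad
f_b(L) \neq 0 \text{ and } Lb \in \Omega_b.
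\end{equation}
Let $w = a_1 \cdots a_k$ be a non-empty reduced word. Choose $a \in \Gamma$
distinct from $a_1^{-1}$ and $a_k$, and let
$L = \langle u_a \rangle \in \Omega_a$. Repeated use of \eqref{step} gives
$Lw \in \Omega_{a_k}$, and then $f_{a^{-1}}(Lw) \neq 0$. Since
$f_{a^{-1}}(L)=0$, we conclude that $w \neq 1$.
\end{proof}

\section{Bi-proximal matrices over $\C$}
\label{sec_biprox}

\subsection{The bound}
A matrix $x \in \GL(d,\C)$ is \emph{bi-proximal} if $\alpha_1(x)>1$ and
$\alpha_1(x^{-1})>1$. Let $x$ and $y$ be bi-proximal. For $a \in \Gamma$,
let $u_a$ be a unit eigenvector for $\la_1(a)$, and let
$U'_a := \im(a-\la_1(a)I_d)$. This is the $a$-invariant hyperplane on which
$a$ has eigenvalues $\la_2(a), \ldots, \la_d(a)$. Set
\begin{align*}
\delta = \delta(x,y) &:= \min\{\dist(u_a,U'_b) \mid a,b \in \Gamma,\
b \neq a^{-1}\},\\
t_a &:= \max\Big\{1,\ \frac{\|a\|}{(\alpha_1(a)^{1/2}-1)\,|\la_2(a)|}\Big\}.
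\end{align*}
If $\delta>0$, then we define
\begin{align*}
E(x,y) &:= \max_{a \in \Gamma}\
2\,\frac{(d-2)\log t_a - 2\log(\delta^2/2)}{\log \alpha_1(a)},\\
E'(x,y) &:= \max_{a \in \Gamma}\
2\,\frac{(d-2)\log t_a - 2\log(\delta/2)}{\log \alpha_1(a)}.
\end{align*}
The first is the bound of \cite[Theorem 3.5]{BEHHO}. Since $\delta \leq 1$,
we have $0 < E'(x,y) \leq E(x,y)$.

\begin{theorem}\label{main}
Suppose that $x,y \in \GL(d,\C)$ are bi-proximal and $\delta(x,y)>0$. Then
$x^n$ and $y^n$ form a free pair for every integer $n \geq E'(x,y)$, and in
particular for every integer $n \geq E(x,y)$.
\end{theorem}

The case in which $y$ is conjugate to $x$ gives
\cite[Theorem 4.3]{BEHHO}.

\subsection{Powers of a linear map}

\begin{lemma}\label{powers}
Let $T$ be a linear map of an $m$-dimensional Hermitian space, where
$m \geq 1$. Suppose that $\|T\| \leq M$ and that each eigenvalue of $T$ has
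modulus at most $r$. Let $s>r$ and $t := \max\{1, M/(s-r)\}$. Then
$\|T^n\| \leq t^{m-1}s^n$ for all $n \geq 0$.
\end{lemma}

\begin{proof}
We use induction on $m$ and, for fixed $m$, on $n$. The cases $m=1$ and
$n=0$ are clear. Let $L$ be a line on which $T$ acts by a scalar $\mu$, and
let $p$ and $q$ be the orthogonal projections onto $L$ and $L^\perp$. The
map $S \colon v \mapsto vTq$ of $L^\perp$ is the map induced by $T$ modulo
$L$. Hence $T^nq = qS^n$, and $S$ satisfies the hypotheses with the same $M$
and $r$ in dimension $m-1$. Now
\[
T^{n+1} = T^n(p+q)T = \mu\, T^np + qS^nT,
\]
so
\[
\|T^{n+1}\| \leq r\|T^n\| + M\|S^n\| \leq (r+M/t)\,t^{m-1}s^n
\leq t^{m-1}s^{n+1}. \qedhere
\]
\end{proof}

\subsection{The proof of Theorem \ref{main}}

\begin{proof}
For $a \in \Gamma$, let $f_a$ be a linear form of norm $1$ with kernel
$U'_a$. We apply Lemma \ref{pingpong} to $x^n$ and $y^n$, attaching $u_a$
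and $f_a$ to $a^n$. The vector $u_a$ is an eigenvector of $a^{-1}$ for an
eigenvalue other than $\la_1(a^{-1})$, so it lies in $U'_{a^{-1}}$. This and
the definition of $\delta$ give condition (ii).

To verify condition (i), fix $a$ and write $u = u_a$, $f = f_a$,
$\la_i = \la_i(a)$ and $\alpha = \alpha_1(a)$. For $v \in \C^d$, put
\[
v' := f(u)v - f(v)u \in U'_a.
\]
Then $\|v'\| \leq \|v\|$. Indeed, $v'$ does not change if we replace $v$ by
its component orthogonal to $u$; and if $v$ is a unit vector orthogonal to
$u$, then $\|v'\|^2 = |f(u)|^2+|f(v)|^2 \leq 1$ by Bessel's inequality.

Since $ua^n = \la_1^n u$, we have the identity
\begin{equation}\label{identity}
f(u)\la_1^{-n}\, va^n - f(v)u = \la_1^{-n}\, v'a^n.
\end{equation}
Apply Lemma \ref{powers} to the restriction of $a$ to $U'_a$, with $m=d-1$,
$M = \|a\|$, $r = |\la_2|$ and $s = \alpha^{1/2}|\la_2|$, so that $t=t_a$.
It shows that the right side of \eqref{identity} has norm at most
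$t_a^{d-2}\alpha^{-n/2}\|v\|$. The hypothesis $n \geq E'(x,y)$ says exactly
that $t_a^{d-2}\alpha^{-n/2} \leq \delta^2/4$ for each $a$. Thus (i) holds
with the scalar $f(u)\la_1^{-n}$.
\end{proof}

\begin{remark}
By Pascal's rule, the recurrence in the proof of Lemma \ref{powers} also
gives $\|T^n\| \leq \binom{n}{m-1}M^{m-1}r^{n-m+1}$ for $n \geq m-1$. To our
knowledge, this inequality is due to Young \cite{Young1}.
\end{remark}

\section{Singular value decomposition}
\label{sec_svd}

\subsection{Notation}
\label{svd_notation}
Let $g,z,h \in \GL(d,\C)$, and set $x := gz$ and $y := h^{-1}xh$. Write
$g = k_1\diag(\sigma_1,\ldots,\sigma_d)k_2$, where $k_1$ and $k_2$ are
isometries and $|\sigma_1| \geq \cdots \geq |\sigma_d|$. Set
\[
\epsilon := \max\{|\sigma_2/\sigma_1|,\ |\sigma_d/\sigma_{d-1}|\}^{1/2}.
\]
For an invertible matrix $m$, let $\kappa(m) := \|m\|\,\|m^{-1}\|$; the
quantity $\Lip(m)$ of \cite{BEHHO} is $\kappa(m)^2$. Define matrices of rank
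one by
\begin{gather*}
P_+ := k_1\diag(1,0,\ldots,0)k_2, \qquad
P_- := k_2^{-1}\diag(0,\ldots,0,1)k_1^{-1},\\
P_x := P_+z, \qquad P_{x^{-1}} := z^{-1}P_-, \qquad
P_{y^{\pm 1}} := h^{-1}P_{x^{\pm 1}}h.
\end{gather*}
For $a,b \in \Gamma$ with $b \neq a^{-1}$, let $\delta_{a,b}$ be the
distance from a non-zero vector of $\im P_a$ to $\ker P_b$. Let $\delta$ be
the least of these twelve numbers, and let $\delta_0$ be the least of the
ten other than $\delta_{x,x}$ and $\delta_{x^{-1},x^{-1}}$. In this
notation, \cite[Theorem 5.3]{BEHHO} reads as follows.

\begin{theorem}\label{svd}
If $\delta_0 \geq 2\kappa(h)^2\kappa(z)^2\epsilon$, then $x$ and $y$ form a
free pair.
\end{theorem}

\subsection{The proof of Theorem \ref{svd}}

\begin{proof}
Both $\|\sigma_1^{-1}g - P_+\|$ and $\|\sigma_dg^{-1} - P_-\|$ are at most
$\epsilon^2$. Each $a \in \Gamma$ has the form $m_1g^{\pm 1}m_2$, where
$P_a = m_1P_\pm m_2$ and
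$\kappa(m_1)\kappa(m_2) \leq \kappa(h)^2\kappa(z)$. So some multiple of $a$
is within $\|m_1\|\,\|m_2\|\epsilon^2$ of $P_a$, whereas
$\|P_a\| \geq (\|m_1^{-1}\|\,\|m_2^{-1}\|)^{-1}$. Scale $P_a$ to have norm
$1$, and write the result as $v \mapsto f_a(v)u_a$ with
$\|f_a\| = \|u_a\| = 1$. For some non-zero scalar $c_a$ and all $v$, we
obtain
\begin{equation}\label{approx}
\|c_a\, va - f_a(v)u_a\| \leq \theta\|v\|,
\qquad\text{where } \theta := \kappa(h)^2\kappa(z)\epsilon^2.
\end{equation}
Since $P_+P_- = P_-P_+ = 0$, we have $P_aP_{a^{-1}}=0$, so
$f_{a^{-1}}(u_a)=0$. By \eqref{dist},
$\dist(uh,Vh) \leq \kappa(h)\dist(u,V)$. Hence
$\delta_{y,y} \leq \kappa(h)\delta_{x,x}$, and likewise for the inverses, so
\begin{equation}\label{ten}
\delta \geq \delta_0/\kappa(h).
\end{equation}
Therefore $\delta^2/4 \geq \kappa(h)^2\kappa(z)^4\epsilon^2 \geq \theta$,
and Lemma \ref{pingpong} applies.
\end{proof}

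\section{Matrices over a non-archimedean local field}
\label{sec_ultra}

Let $K$ be a non-archimedean local field with algebraic closure $\ol{K}$. We
give $\ol{K}^d$ and its exterior powers the sup-norm, and define $\dist$ by
\eqref{dist}. The formula for the distance to a hyperplane remains valid.

\subsection{Ultrametric ping-pong}

\begin{lemma}\label{pingpongultra}
Let $x,y \in \GL(d,K)$ and $0<\delta \leq 1$. For each $a \in \Gamma$, let
$A_a \neq 0$ and $R_a$ be subspaces of $\ol{K}^d$, and put
$\Omega_a := \{u+e \mid u \in A_a,\ \|e\|<\delta\|u\|\}$. Suppose that:
\begin{enumerate}[\rm (i)]
\item $va \in \Omega_a$ whenever $v \neq 0$ and $\dist(v,R_a) \geq \delta$;
\item $A_a \subset R_{a^{-1}}$, and $\dist(u,R_b) \geq \delta$ for all
non-zero $u \in A_a$ and all $b \neq a^{-1}$.
\end{enumerate}
Then $x$ and $y$ form a free pair.
\end{lemma}

\begin{proof}
Let $v = u+e \in \Omega_a$ and $b \neq a^{-1}$. For $v' \in R_b$, we have
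$\|u-v'\| \geq \delta\|u\| > \|e\|$, so
$\|v-v'\| = \|u-v'\| \geq \delta\|u\| = \delta\|v\|$. Hence $v \notin R_b$
and $vb \in \Omega_b$. Given a non-empty reduced word $w$, choose $a$ as in
the proof of Lemma \ref{pingpong}. A non-zero $u \in A_a$ lies in
$R_{a^{-1}}$, but $uw$ does not.
\end{proof}

\subsection{Generalized bi-proximal matrices}
Fix $i$ with $1 \leq i \leq d/2$. Suppose that $x,y \in \GL(d,K)$ satisfy
$\alpha_i(a)>1$ for each $a \in \Gamma$. Let $A_a$ be the sum of the
generalized eigenspaces of $a$ for $\la_1(a),\ldots,\la_i(a)$, and let $R_a$
be the sum of the others. Let $\delta$ be the infimum of $\dist(u,R_b)$ over
all $a,b \in \Gamma$ with $b \neq a^{-1}$ and all non-zero $u \in A_a$. Set
\[
N(a) := \left(\frac{\|a|_{R_a}\|}{|\la_{i+1}(a)|}\right)^{d-i-1}
\big(|\la_i(a)|\,\|a^{-1}|_{A_a}\|\big)^{i-1} \leq \kappa(a)^{d-2}.
\]

\begin{theorem}\label{ultra}
If $\delta>0$ and $\alpha_i(a)^n > N(a)/\delta^2$ for each $a \in \Gamma$,
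then $x^n$ and $y^n$ form a free pair.
\end{theorem}

\begin{proof}
Let $T$ be an invertible map of an $m$-dimensional subspace of $\ol{K}^d$,
with spectral radius $r$. By the Cayley--Hamilton theorem,
$T^m = \sum_{j=1}^m \gamma_jT^{m-j}$ with $|\gamma_j| \leq r^j$. So each
term of the sequence $\|T^k\|/r^k$ with $k \geq m$ is at most the largest of
the preceding $m$ terms. Since $r \leq \|T\|$, it follows that
$\|T^n\| \leq (\|T\|/r)^{m-1}r^n$. Applying this to $a|_{R_a}$ and
$a^{-1}|_{A_a}$ gives
\[
\|a^n|_{R_a}\| \cdot \|a^{-n}|_{A_a}\| \leq N(a)\,\alpha_i(a)^{-n}
< \delta^2.
\]
Suppose that $\dist(v,R_a) \geq \delta$, and write $v = u+e$ with
$u \in A_a$ and $e \in R_a$. Then $\|u\| \geq \delta\|v\|$, so
$\|e\| \leq \max\{\|v\|,\|u\|\} \leq \|u\|/\delta$, and hence
$\|ea^n\| < \delta\|ua^n\|$. This is condition (i) of Lemma
\ref{pingpongultra} for $x^n$ and $y^n$. Condition (ii) holds by the
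definition of $\delta$, and because $i \leq d/2$ implies
$A_a \subset R_{a^{-1}}$.
\end{proof}

\begin{remark}
In \cite{BEHHO}, the distance between subspaces $U$ and $V$ is
$\|\mathbf{u} \wedge \mathbf{v}\|/(\|\mathbf{u}\|\,\|\mathbf{v}\|)$, where
$\mathbf{u}$ and $\mathbf{v}$ are the wedge products of bases. This is at
most $\dist(u,V)$ for each non-zero $u \in U$. Indeed, choose $j$ with
$|u_j| = \|u\|$, and take $\mathbf{u} = u \wedge \mathbf{u}'$, where
$\mathbf{u}'$ represents the subspace of $U$ on which coordinate $j$
vanishes. Then $\|\mathbf{u}\| = \|u\|\,\|\mathbf{u}'\|$, and
$\mathbf{u} \wedge \mathbf{v} = (u-v) \wedge \mathbf{u}' \wedge \mathbf{v}$
for every $v \in V$.

Thus the separation $\delta'$ used in \cite[Theorem 6.4]{BEHHO} is at most
our $\delta$. That theorem assumes
$\alpha_i(a)^n > \kappa(a)^{d-2}/(\delta'\delta_a)^2$, where
$\delta_a \leq 1$ is the distance between $A_a$ and $R_a$. So it follows
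from Theorem \ref{ultra}.
\end{remark}

\subsection{Cartan decomposition}
Let $g,z,h \in \GL(d,K)$. We use the notation of Section
\ref{svd_notation}, where $k_1$ and $k_2$ are now invertible over the ring
of integers of $K$. The following is \cite[Theorem 7.2]{BEHHO}.

\begin{theorem}\label{cartan}
If $\delta_0 > \kappa(h)^2\kappa(z)^2\epsilon$, then $x$ and $y$ form a free
pair.
\end{theorem}

\begin{proof}
The proofs of \eqref{approx}, \eqref{ten} and $f_{a^{-1}}(u_a)=0$ are valid
over $\ol{K}$, and now give $\theta < \delta^2$. If $v \neq 0$ and
$|f_a(v)| \geq \delta\|v\|$, then \eqref{approx} shows that
$\|c_a\,va - f_a(v)u_a\| < \delta\|f_a(v)u_a\|$. So Lemma
\ref{pingpongultra} applies with $A_a = \langle u_a \rangle$ and
$R_a = \ker f_a$.
\end{proof}

\section{Comments on sharpness}
\label{sec_sharp}

Let $x,y \in \GL(2,\C)$ be bi-proximal. By \eqref{identity} with $n=1$, they
form a free pair if $\alpha_1(a)^{-1} \leq \delta(x,y)^2/4$ for each
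$a \in \Gamma$. A trace calculation of the kind familiar from two-generator
Fuchsian groups shows that the constant $1/4$ cannot be increased, either
here or in Lemma \ref{pingpong}.

\begin{proposition}
For each $c>1/4$, there exist bi-proximal $x,y \in \SL(2,\R)$ which do not
form a free pair, although $\alpha_1(a)^{-1} \leq c\,\delta(x,y)^2$ for each
$a \in \Gamma$.
\end{proposition}

\begin{proof}
Let $\tau = \pi/(2k)$ for an integer $k \geq 3$, and define $\la>1$ by
\[
(\la-\la^{-1})^2 = 4\cos^2\tau\,\cos 2\tau/\sin^2\tau.
\]
Set
\[
x = \diag(\la,\la^{-1}), \qquad
Q = \begin{pmatrix} \cos\tau & \sin\tau \\ \sin\tau & \cos\tau \end{pmatrix},
\qquad y = Q^{-1}xQ.
\]
The four eigenlines make angles $0$, $\tau$, $\pi/2-\tau$ and $\pi/2$ with
the first axis, so $\delta(x,y) = \sin\tau$. Direct calculation gives
\[
\Tr(xy^{-1}) = 2 - (\la-\la^{-1})^2\,\frac{\sin^2\tau}{\cos 2\tau}
= -2\cos(\pi/k).
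\]
Hence $xy^{-1}$ has finite order, and $x$ and $y$ do not form a free pair.
On the other hand,
\[
\alpha_1(a)^{-1} = \la^{-2} < (\la-\la^{-1})^{-2}
= \frac{\delta(x,y)^2}{4\cos^2\tau\,\cos 2\tau},
\]
which is less than $c\,\delta(x,y)^2$ when $k$ is large.
\end{proof}

This concerns only the ping-pong threshold. We do not claim that the
exponent $E'(x,y)$ is optimal.

\end{document}
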